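\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\DeclareMathOperator{\capa}{cap}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\e}{{\varepsilon}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{qstn}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Finite-gap Schr\"odinger Operators Have Too Few Parameters]{Reflectionless Finite-gap Discrete Schr\"odinger Operators Have Too Few Parameters}
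\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
VandenBoom proved that a generic finite-gap set of capacity one is not the spectrum of a reflectionless discrete Schr\"odinger operator. We give a short, self-contained proof by counting parameters: the $2g+2$ band edges of such a spectrum with $g \geq 1$ gaps are algebraic over a field with $2g$ generators. The proof uses no Toda flow, no linearization of the shift, and no harmonic measure. Separate elementary arguments recover his non-minimality theorem and extend his periodicity theorem from two gaps to any finite number.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Bounded real sequences $a$ and $b$ with $\inf_n a_n > 0$ define a Jacobi operator on $\ell^2(\bbZ)$,
\begin{align*}
(Ju)_n = a_nu_{n-1} + b_nu_n + a_{n+1}u_{n+1}.
\end{align*}
When $a \equiv 1$, we write $V(n)$ for $b_n$ and call the operator $H = H_V$ a discrete Schr\"odinger operator (DSO). Let $r(n,z,J) = \langle \delta_n, (J-z)^{-1}\delta_n\rangle$, and let $E \subset \bbR$ be a compact set of positive measure. The operator $J$ is reflectionless on $E$ if, for each $n$, the boundary value $r(n,x+i0,J)$ is purely imaginary for almost every $x \in E$. The isospectral torus $\cJ(E)$ consists of the Jacobi operators which are reflectionless on $E$ and have spectrum contained in $E$. It carries the topology of pointwise convergence of coefficients, and the shift $\cS$ acts on it by translating them.

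Let $\cK^g$ be the family of sets with $g$ gaps,
\begin{align}
\label{eq:E}
E = [e_0,e_1] \cup [e_2,e_3] \cup \cdots \cup [e_{2g},e_{2g+1}], \qquad e_0 < e_1 < \cdots < e_{2g+1}.
\end{align}
For such a set, $\cJ(E)$ can contain a DSO only if the logarithmic capacity $\capa(E)$ equals one \cite{SIM11}. We therefore put $\cK^g_1 = \{E \in \cK^g : \capa(E) = 1\}$ and $\cK_1 = \bigcup_{g \geq 1}\cK_1^g$.

\begin{qstn}
How many sets $E \in \cK_1$ admit a DSO in their isospectral torus?
\end{qstn}

The answer is the main theorem of \cite{VAN18}. The topology and measure are recalled in Section 2.

\begin{thm}[Theorem 1.1, \cite{VAN18}]
\label{thm:main}
The sets $E \in \cK_1$ such that $\cJ(E)$ contains a DSO form a meager subset of $\cK_1$ of measure zero.
\end{thm}

The original proof, which is the only one we know of, has three stages. First, the Toda flow, which exists on $\cJ(E)$ and preserves it, shows that a nonconstant DSO prevents the shift from being minimal. Second, the conjugacy of the shift to a torus translation \cite{SY97} turns this into a rational relation among the harmonic measures of the bands. Third, such relations are shown to be exceptional. This stage uses the analytic dependence of the equilibrium measure on the band edges, Sard's theorem, and the existence of sets with prescribed harmonic measures.

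Our purpose is to replace all three stages by a parameter count. If $E \in \cK^g$ and $H_V \in \cJ(E)$, expanding the Green's function at infinity gives a polynomial recurrence for $V$. Its coefficients and initial values amount to $2g$ numbers, whereas $\cK^g_1$ has dimension $2g+1$. We take for granted only basic facts about boundary values of analytic functions, transcendence degree, and zero sets of polynomials.

The first stage of the original proof is of independent interest, because it allows infinitely many gaps. We do not need it for Theorem \ref{thm:main}, but we reprove it, using one explicit factorization in place of the Toda flow.

\begin{thm}[Theorem 1.3, \cite{VAN18}]
\label{thm:notminimal}
Let $E \subset \bbR$ be compact and of positive measure. If $\cJ(E)$ contains a DSO with nonconstant potential, then $(\cJ(E),\cS)$ is not minimal.
\end{thm}

VandenBoom also showed that reflectionless DSOs with at most two gaps are periodic, and left open the case of more gaps. Our recurrences settle it.

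\begin{thm}
\label{thm:periodic}
If $E \in \cK^g$ for some $g \geq 0$, then $\cJ(E)$ contains only finitely many DSOs, and each of them is periodic.
\end{thm}

\begin{rem}
The Green's function formula from which we start is classical \cite{CRA89, TES00}, and the recurrences it yields are closely tied to the stationary Toda equations \cite[Chapter 12]{TES00}. The nearest precedent for our use of them is the two-gap periodicity proof in \cite{VAN18}, which reads a stationary Toda equation as a recurrence for $V$. We have not seen the parameter count or Theorem \ref{thm:periodic} elsewhere. Other ways in which DSOs are scarce among Jacobi operators are studied in \cite{ACF23, HUR17}.
\end{rem}

Section 2 fixes conventions and derives the recurrences. Section 3 proves Theorems \ref{thm:main} and \ref{thm:notminimal}, and Section 4 proves Theorem \ref{thm:periodic}. None of the three proofs depends on another.

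\section{Background}

The band edges in \eqref{eq:E} identify $\cK^g$ with an open cone in $\bbR^{2g+2}$. The capacity of $E$ is
\begin{align*}
\capa(E) = \sup_\mu \exp\left(\iint \log|x-y|\,d\mu(x)\,d\mu(y)\right),
\end{align*}
where $\mu$ runs over the probability measures on $E$. It is positive on $\cK^g$, and $\capa(tE) = t\capa(E)$ for $t>0$. It is also continuous. Indeed, if $E'$ is close to $E$, the piecewise affine map matching their band edges has slopes in $[1-\e,1+\e]$, and transporting measures by this map shows that $\capa(E')/\capa(E)$ lies in the same interval. Thus
\begin{align*}
\Pi : \cK^g \to \cK^g_1, \qquad \Pi(E) = E/\capa(E),
\end{align*}
is a continuous surjection. As in \cite{VAN18}, we give $\cK_1^g$ the subspace topology and the pushforward of Lebesgue measure under $\Pi$, and we regard $\cK_1$ as the disjoint union of these spaces.

For $E \in \cK^g$, define a polynomial $Q$ and, by expansion at infinity, real numbers $c_j$:
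\begin{align*}
Q(z) = \prod_{j=0}^{2g+1}(z-e_j), \qquad \sqrt{Q(z)} = z^{g+1}\sum_{j \geq 0} c_jz^{-j}, \quad c_0 = 1.
\end{align*}
We include the standard proof of the next lemma (cf.\ \cite{CRA89} and \cite[Chapter 8]{TES00}).

\begin{lem}
\label{lem:green}
Let $E \in \cK^g$ and $J \in \cJ(E)$. For each $n$ there is a monic polynomial $F_n$ of degree $g$ such that $r(n,z,J) = -F_n(z)/\sqrt{Q(z)}$.
\end{lem}

\begin{proof}
The function $r = r(n,\cdot,J)$ maps the upper half-plane to itself, so its boundary values are finite and nonzero almost everywhere. Hence $\arg r = \pi/2$ almost everywhere on $E$. Moreover, $r>0$ on $(-\infty,e_0)$ and $r<0$ on $(e_{2g+1},\infty)$. On the $j$th gap, $r$ is real and strictly increasing, so there is $\mu_j \in [e_{2j-1},e_{2j}]$ with $r<0$ on $(e_{2j-1},\mu_j)$ and $r>0$ on $(\mu_j,e_{2j})$. The bounded harmonic functions
\begin{align*}
\arg r(z) \qquad \text{and} \qquad \pi + \sum_{j=1}^g \arg(z-\mu_j) - \frac12\sum_{j=0}^{2g+1}\arg(z-e_j)
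\end{align*}
thus have the same boundary values almost everywhere, and so they coincide. Therefore $r$ is a positive multiple of $-\prod_j(z-\mu_j)/\sqrt{Q(z)}$. The multiple is $1$ because $r(z) \sim -1/z$ at infinity.
\end{proof}

For a DSO $H = H_V$, put $s_d(n) = \langle \delta_n, H^d\delta_n\rangle$, so that $r(n,z,H) = -\sum_{d \geq 0}s_d(n)z^{-d-1}$ near infinity. If $H \in \cJ(E)$, the product of this series with $\sqrt{Q}$ has no negative powers of $z$, by Lemma \ref{lem:green}. That is,
\begin{align}
\label{eq:rec}
R_d(n) := \sum_{j=0}^d c_j\,s_{d-j}(n) = 0 \qquad \text{for all } d > g,\; n \in \bbZ.
\end{align}

These are polynomial equations in the values of $V$. For instance,
\begin{align}
\label{eq:low}
s_0(n) = 1, \qquad s_1(n) = V(n), \qquad s_2(n) = V(n)^2+2.
\end{align}
In general, $s_d(n)$ is a sum over the walks of length $d$ from $n$ to $n$ with steps $0, \pm 1$, in which each pause at a site $m$ contributes a factor $V(m)$. Such a walk, if it visits $m$, pauses there at most $d-2|m-n|$ times, and exactly one walk attains this bound. This proves:

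\begin{lem}
\label{lem:walks}
The moment $s_d(n)$ is a polynomial with integer coefficients in the variables $V(m)$ with $2|m-n|<d$. In each such variable it is monic of degree $d-2|m-n|$. \qed
\end{lem}

\section{Proofs of the Main Theorems}

We begin with the parameter count.

\begin{prop}
\label{pr:count}
Let $E \in \cK^g$ with $g \geq 1$, and suppose $\cJ(E)$ contains a DSO $H = H_V$. Then $\bbQ(e_0,\dots,e_{2g+1})$ has transcendence degree at most $2g$ over $\bbQ$.
\end{prop}

\begin{proof}
If $g = 2k+1$ is odd, we use the equation $R_{g+1}(n) = 0$, namely
\begin{align}
\label{eq:odd}
s_{2k+2}(n) + c_1s_{2k+1}(n) + \cdots + c_{g+1} = 0.
\end{align}
It contains the $g+1$ constants $c_1,\dots,c_{g+1}$. If $g = 2k \geq 2$ is even, we use $R_{g+2}(n) - V(n)R_{g+1}(n) = 0$, which by \eqref{eq:low} reads
\begin{align}
\label{eq:even}
\sum_{j=0}^{g-1}c_j\bigl(s_{2k+2-j}(n) - V(n)s_{2k+1-j}(n)\bigr) + (2c_g + c_{g+2}) = 0.
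\end{align}
It contains the $g$ constants $c_1,\dots,c_{g-1}$ and $2c_g+c_{g+2}$. In either case, the constants together with the $2k$ values $V(1),\dots,V(2k)$ form a list of $2g$ numbers. Let $\bbF$ be the algebraic closure in $\bbC$ of the field they generate. It suffices to show that every $e_j$ lies in $\bbF$.

By Lemma \ref{lem:walks}, the chosen equation involves only $V(n-k),\dots,V(n+k)$. It is monic quadratic in $V(n+k)$, and likewise in $V(n-k)$, because this is true of $s_{2k+2}(n)$ and all other terms have degree at most one in the variable concerned. Hence, if $2k$ consecutive values of $V$ lie in $\bbF$, so does the next value on either side. (When $k=0$, each $V(n)$ is simply a root of a quadratic over $\bbF$.) By induction, $V(n) \in \bbF$ for all $n \in \bbZ$.

It follows that the rational function $f(z) = r(0,z,H)^2 = F_0(z)^2/Q(z)$ has all of its Laurent coefficients at infinity in $\bbF$. For a polynomial $q$ of degree at most $2g+2$, the condition that $qf$ be a polynomial is then a homogeneous linear system over $\bbF$ in the coefficients of $q$. It has the nonzero solution $Q$ over $\bbC$, and hence a nonzero solution over $\bbF$. So $f$ is a quotient of polynomials over $\bbF$, and its zeros and poles lie in $\bbF$. Each $e_j$ is a simple zero of $Q$, so $f = F_0^2/Q$ has odd order there. Thus $e_j$ is a zero or a pole of $f$, and $e_j \in \bbF$.
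\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $g \geq 1$, and let $E \in \cK^g_1$ be such that $\cJ(E)$ contains a DSO. Choose a band edge $e_i \neq 0$. By Proposition \ref{pr:count}, the $2g+1$ ratios $e_j/e_i$, $j \neq i$, are algebraically dependent over $\bbQ$. Clearing denominators gives a nonzero homogeneous polynomial $P$ with integer coefficients such that $P(e_0,\dots,e_{2g+1}) = 0$.

The zero set $Z_P \subset \cK^g$ of such a polynomial is closed, Lebesgue null, and invariant under dilations. So $Z_P \cap \cK_1^g$ is closed in $\cK_1^g$, and its preimage under $\Pi$ is $Z_P$. It therefore has measure zero. It also has empty interior, since otherwise $Z_P$ would contain a nonempty open set. There are only countably many pairs $(g,P)$, and the theorem follows.
\end{proof}

For Theorem \ref{thm:notminimal} we keep VandenBoom's idea of leaving the class of DSOs by an isospectral transformation. The transformation we use is a single step of the classical commutation method \cite{DEI78, GT96}.

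\begin{proof}[Proof of Theorem \ref{thm:notminimal}]
Let $H = H_V \in \cJ(E)$ with $V$ nonconstant. The orbit closure of $H$ consists of DSOs, so it is enough to find some $J \in \cJ(E)$ which is not a DSO.

Put $\lambda = \inf V - 3$. The map $(x_n) \mapsto (V(n) - \lambda - 1/x_{n-1})$ is a contraction, in the supremum norm, of the set of bounded sequences with all $x_n \geq 2$. Write its fixed point as $x_n = \alpha_n^2$ with $\alpha_n > 0$. Then
\begin{align*}
V(n) - \lambda = \alpha_n^2 + \alpha_{n-1}^{-2},
\end{align*}
and in particular $\alpha$ is not constant. This identity says that $H - \lambda = B^*B$, where $(Bu)_n = \alpha_nu_n + \alpha_n^{-1}u_{n+1}$. The operator $B$ is invertible because $\alpha_n^{-2} \leq 1/2$. Hence
\begin{align*}
J := BB^* + \lambda = BHB^{-1}
\end{align*}
has the same spectrum as $H$. It is a Jacobi operator with $a_n = \alpha_n/\alpha_{n-1}$, so it is not a DSO.

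It remains to check that $J$ is reflectionless on $E$. Let $G$ be the symmetric matrix of $(H-z)^{-1}$. The diagonal of the identity $BGB^* = I + (z-\lambda)(J-z)^{-1}$ gives
\begin{align*}
(z-\lambda)\,r(n,z,J) = \alpha_n^2G_{n,n} + \alpha_n^{-2}G_{n+1,n+1} + (2G_{n,n+1}-1).
\end{align*}
With $w = z - V(n)$, the identity $G(H-z) = I$ gives $G_{m,n-1} + G_{m,n+1} = wG_{m,n} + \delta_{m,n}$. Taking $m = n-1,n,n+1$ and eliminating $G_{n-1,n}$ and $G_{n-1,n+1}$, we obtain
\begin{align*}
2G_{n,n+1} - 1 = wG_{n,n} + w^{-1}(G_{n+1,n+1} - G_{n-1,n-1}).
\end{align*}
Thus $r(n,z,J)$ is a linear combination of three diagonal entries of $G$, and the coefficients are real rational functions of $z$. Like those entries, it has purely imaginary boundary values almost everywhere on $E$.
\end{proof}

\section{Reflectionless Finite-gap Potentials are Periodic}

In this section we prove Theorem \ref{thm:periodic}. Fix $E \in \cK^g$. Let $X$ be the set of all \emph{complex} sequences $V$, bounded or not, which satisfy \eqref{eq:rec}, with $s_d(n)$ defined as a sum over walks. This set contains the potential of every DSO in $\cJ(E)$, and it is invariant under the shift and under the reflection $n \mapsto -n$. We will show that $X$ is finite. The first step is a crude growth estimate.

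\begin{lem}
\label{lem:growth}
Each $V \in X$ satisfies $\log(1+|V(n)|) = O(n^2)$ as $|n| \to \infty$.
\end{lem}

\begin{proof}
By \eqref{eq:rec}, the formal series $\rho_n = \sum_d s_d(n)z^{-d-1}$ is a polynomial divided by $\sqrt{Q}$, so it converges near infinity. Let $H_+$ be the restriction of the tridiagonal matrix $H_V$ to $\{1,2,\dots\}$, and put $t_d = (H_+^d)_{1,1}$ and $\phi = \sum_d t_dz^{-d-1}$. A walk from $1$ to $1$ either avoids $0$ or can be cut at its first and last visits to $0$. Hence $\rho_1 = \phi + \phi\rho_0\phi$, and so
\begin{align*}
(1+2\rho_0\phi)^2 = 1 + 4\rho_0\rho_1.
\end{align*}
Taking the square root with constant term $1$ shows that $\phi$ converges near infinity as well. Thus $|t_d| \leq A^d$ for all $d$, with some $A \geq 1$ depending on $V$.

We now use the classical Hankel determinant formula for orthogonal polynomials \cite[Section 2.2]{SZE75}, which has no denominator when $a \equiv 1$. To derive it, let $H_N$ be the restriction of $H_+$ to $\{1,\dots,N\}$, and let $L$ be the $N \times N$ matrix with columns $H_+^j\delta_1$, $0 \leq j<N$. Then $L$ is triangular with ones on the diagonal, so
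\begin{align*}
\det(z-H_N) = \det\bigl(L^\top(z-H_N)L\bigr) = \det\bigl(zt_{i+j} - t_{i+j+1}\bigr)_{0 \leq i,j<N}.
\end{align*}
On $|z|=1$ the last determinant has modulus at most $N!\,2^NA^{N^2}$. Cauchy's estimate for the coefficient of $z^{N-1}$ gives
\begin{align*}
|V(1) + \cdots + V(N)| \leq N!\,2^NA^{N^2}.
\end{align*}
Taking differences proves the claim for $n \to +\infty$, and reflection gives it for $n \to -\infty$.
\end{proof}

The recurrence improves this estimate to a uniform one.

\begin{lem}
\label{lem:bound}
There is a constant $C$, depending only on $E$, such that $|V(n)| \leq C$ for all $V \in X$ and $n \in \bbZ$.
\end{lem}

\begin{proof}
The only walk from $n$ to $n$ which pauses at every step is the constant one. So $R_{g+1}(n) = 0$ expresses $V(n)^{g+1}$ as a fixed polynomial of total degree at most $g$ in $V(n-g),\dots,V(n+g)$. Let $C \geq 1$ bound the sum of the moduli of its coefficients, and put $M_N = \max\{1, \max_{|n| \leq N}|V(n)|\}$. Then $M_N^{g+1} \leq CM_{N+g}^g$, that is, $(M_N/C)^{g+1} \leq (M_{N+g}/C)^g$. Iterating,
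\begin{align*}
\log\frac{M_N}{C} \leq \left(\frac{g}{g+1}\right)^j\log\frac{M_{N+jg}}{C}, \qquad j \geq 1.
\end{align*}
By Lemma \ref{lem:growth}, the right side tends to $0$ as $j \to \infty$. Hence $M_N \leq C$ for every $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Let $k = g+1$. By Lemma \ref{lem:walks}, the equation $R_{2k+1}(n) = 0$ involves only $V(n-k),\dots,V(n+k)$ and is monic of degree one in each of $V(n \pm k)$. So on $X$ every $V(n)$ is a fixed polynomial in $V(1),\dots,V(2k)$. Substituting these polynomials into \eqref{eq:rec} identifies $X$ with an algebraic subset of $\bbC^{2k}$, which is bounded by Lemma \ref{lem:bound}. By Noether normalization, an infinite algebraic set admits a polynomial map onto $\bbC$ and so is unbounded. Therefore $X$ is finite. The shift permutes $X$, so every element of $X$ is periodic.
\end{proof}

\begin{rem}
Theorems 1.2 and 1.4 of \cite{VAN18} now extend to every $E \in \cK^g$, by two results also used there. First, an almost-periodic Jacobi operator is reflectionless on the essential support $\Sigma_{ac}$ of its absolutely continuous spectrum \cite{REM11}. So an almost-periodic DSO with spectrum $E$ and $|E \setminus \Sigma_{ac}| = 0$ lies in $\cJ(E)$ and is periodic. Second, $(\cJ(E),\cS)$ is conjugate to a translation of $(\bbR/\bbZ)^g$ \cite{SY97}. A translation with a periodic point has finite order, so the whole system is periodic as soon as $\cJ(E)$ contains a DSO.
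\end{rem}

\end{document}
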